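\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{pro}[lemma]{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BA}{\mathbf{BA}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\cp}{\mathsf{p}}
\newcommand{\tw}{\tilde w}
\newcommand{\eps}{\varepsilon}
\newcommand{\lto}{\rightsquigarrow}

\begin{document}
\title{Schmidt's Game on Fractals with Prescribed Approximation Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K\subset\RN$ be the attractor of an irreducible finite family of contracting similarities with the open set condition. Fishman showed that $K\cap\bigcap_i\Lambda_i(\BA)$ has full dimension in $K$ for countably many affine maps $\Lambda_i$. We compute the dimension exactly when small approximation constants $\kappa_1,\dots,\kappa_k$ are prescribed for $k$ rationally independent maps:
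\[
\dim\Big(K\cap\bigcap_{i\le k}\Lambda_i(\BA(\kappa_i))\cap\bigcap_{i>k}\Lambda_i(\BA)\Big)=\dim K-\sum_{i\le k}\big(N-\dim\BA(\kappa_i)\big).
\]
We also prove the converse of Fishman's theorem: for a Borel family of affine maps, the intersection has full dimension only if the family is countable.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Fix a norm $\|\cdot\|$ on $\RN$. For $\kappa\ge0$ put
\[
\BA(\kappa)=\Big\{x\in\RN:\liminf_{q\to\infty}\,q\min_{p\in\Z^N}\|qx-p\|^N>\kappa\Big\},\qquad \theta(\kappa)=N-\dim\BA(\kappa).
\]
Thus $\BA=\BA(0)$ is the set of badly approximable vectors. Simmons \cite[Theorem 1.3]{Si} proved that, as $\kappa\to0$,
\begin{equation}\label{simmons}
\theta(\kappa)\sim\frac{N\operatorname{vol}\{\|x\|\le1\}}{(N+1)\zeta(N+1)}\,\kappa .
\end{equation}

Throughout, $K$ is the attractor of an irreducible finite family of contracting similarities of $\RN$ with the open set condition. Using Schmidt's game \cite{S}, Fishman \cite[Corollary 5.4]{F} proved that $\dim(K\cap\bigcap_i\Lambda_i(\BA))=\dim K$ for every sequence of non-singular affine maps. In \cite{BFKRW} the set $\bigcap_i\Lambda_i(\BA)$ was replaced by an arbitrary hyperplane absolute winning (HAW) set. This class contains all countable intersections of $C^1$ diffeomorphic images of $\BA$. Two questions remain.
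\begin{enumerate}
\item What is the dimension if an approximation constant is prescribed for each of several maps?
\item Must the family of maps be countable?
\end{enumerate}

Games give lower bounds for the first question. For instance, Broderick, Fishman and Simmons \cite[Theorem 2.5]{BFS} obtain $\dim K-O(\kappa^{\dim K})$ for one map on the line. They also note that codimensions should add when the sets are independent. We prove that they do, for any number of maps and in every dimension. Call $\Lambda_1,\dots,\Lambda_k$ \textbf{independent} if no map $\Lambda_i^{-1}\Lambda_j$ with $i\ne j$ has all its coefficients rational. Some such condition is needed, since $\BA(\kappa)$ is invariant under integer translations.

\medskip
\textsl{Theorem \ref{MAIN}. There is $c=c(K)>0$ such that for all $k$ and all independent affine maps $\Lambda_1,\dots,\Lambda_k$ the following hold.}

\textsl{(a) For all $\kappa_1,\dots,\kappa_k>0$,}
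\[
\dim\Big(K\cap\bigcap_{i=1}^k\Lambda_i(\BA(\kappa_i))\Big)\le\dim K-\min\Big\{c,\sum_{i=1}^k\theta(\kappa_i)\Big\}.
\]

\textsl{(b) There is $\kappa_0>0$, depending on $K$, the norm and the maps, such that for $0<\kappa_1,\dots,\kappa_k<\kappa_0$ and every HAW set $\mathcal S$,}
\[
\dim\Big(K\cap\mathcal S\cap\bigcap_{i=1}^k\Lambda_i(\BA(\kappa_i))\Big)=\dim K-\sum_{i=1}^k\theta(\kappa_i).
\]

Letting $\kappa_i\to0$ recovers Fishman's dimension formula. No Diophantine condition is imposed on the maps. For example, for small $\kappa$ the points $x$ of Cantor's ternary set for which $x$, $x+\sqrt2$ and $\sqrt3x$ all lie in $\BA(\kappa)$ form a set of dimension
\[
\frac{\log2}{\log3}-3\theta(\kappa)=\frac{\log2}{\log3}-\frac{18}{\pi^2}\kappa+o(\kappa).
\]
Since $c$ does not depend on $k$, part (a) answers the second question.

\medskip
\textsl{Corollary \ref{CONVERSE}. Let $\mathcal F$ be a Borel family of affine maps. Then $K\cap\bigcap_{\Lambda\in\mathcal F}\Lambda(\BA)$ has dimension $\dim K$ if $\mathcal F$ is countable, and at most $\dim K-c$ otherwise.}
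\medskip

We do not prove equality for large $\kappa_i$, or for infinitely many prescribed constants.

Several ideas are borrowed. The walk on lattices attached to $K$ comes from \cite{SW}. The upper bound is in the spirit of the ergodic proofs of Furstenberg's intersection conjecture \cite{Wu,Au}, and uses local entropy averages \cite{HS}. Lemma \ref{SHEAR} is an entropy analogue of the drift argument of \cite{BQ}. Closing lemmas and contracting functions are used much as in \cite{EMV,EM,BQ}. Combining a projection theorem with a recurrent set of configurations is an idea of \cite{MY}.

\medskip
Section 1 translates the problem into one about $k$-tuples of lattices.

Sections 2 and 3 show that if the digits of a point of $K$ are chosen with nearly full entropy, then the $k$ lattices have nearly full joint entropy, unless two of them are commensurable.

Section 4 turns this into an inequality for arbitrary ways of choosing digits.

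Section 5 shows that nearly optimal moves exist from all positions outside a thin set.

Section 6 combines these results with Schmidt's game.

\subsection*{Notation}

Affine maps are non-singular, $\dim$ is Hausdorff dimension, $|\cdot|$ is the Euclidean norm, and $Y^{(r)}$ is the closed $r$-neighborhood of $Y$. Logarithms are to base $2$. We write $H$ for Shannon entropy and $I$ for mutual information.

For a bounded random vector $v$, $v^{[j]}$ is its cell in the dyadic grid of mesh $2^{-j}$. The grids are translated by an independent uniform vector of the unit cube, on which we always condition. Hence $v$ is within $\eta2^{-j}$ of the boundary of $v^{[j]}$ with probability $O(\eta)$.

\section{Friendly measures and lattices}

Put $\delta=\dim K$. For a word $\omega$, write the corresponding composition of similarities as $\phi_\omega(x)=\rho_\omega O_\omega x+b_\omega$ with $O_\omega\in O(N)$. Put $t_\omega=-\log\rho_\omega$ and $\mu_\omega=\rho_\omega^\delta$. Let $\ell$ and $\ell'$ be the least and greatest values of $t_\omega$ on single letters. Let $\W_t$ be the set of minimal words with $t_\omega\ge t$. Fix $R_0$ so large that the balls $B_\omega=\phi_\omega(B(0,R_0))$ are nested. Infinite words, or addresses, will also denote the points of $K$ they code.

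The normalized Hausdorff measure $\mu$ on $K$ satisfies $\mu=\sum_{\W_t}\mu_\omega(\phi_\omega)_*\mu$. It obeys a power law with exponent $\delta$ and is absolutely friendly \cite{H,KLW}; see \cite[Section 5]{F}. In particular, a ball of radius $2^{-t}$ meets boundedly many $B_\omega$ with $\omega\in\W_t$.

\begin{lemma}\label{QUAD}
There is $0<\alpha\le\min(\delta,1)$ such that $\mu\{|f|\le r\}\ll r^\alpha$ for all polynomials $f$ of degree at most $2$ with coefficient norm $1$.
\end{lemma}
\begin{proof}
Let $r$ be small. The part of $K\cap\{|f|\le r\}$ where $|\nabla f|<r^{1/3}$ lies within $O(r^{1/3})$ of a hyperplane. In any ball of radius $r^{1/2}$, the rest lies within $O(r^{2/3})$ of a hyperplane. Apply absolute decay to both parts.
\end{proof}

Let $G=\mathrm{SL}_{N+1}(\mathbb R)$ and $\Gamma=\mathrm{SL}_{N+1}(\Z)$. Give the space $X=G/\Gamma$ of unimodular lattices the metric induced by a right invariant Riemannian metric on $G$. Put
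\[
u(x)=\begin{pmatrix}I&x\\0&1\end{pmatrix},\quad u^-(q)=\begin{pmatrix}I&0\\q^T&1\end{pmatrix},\quad m_S=|\det S|^{-\frac1{N+1}}\begin{pmatrix}S&0\\0&1\end{pmatrix},
\]
and $a_t=m_{2^tI}$, so that $a_tu(x)a_{-t}=u(2^tx)$. Let $U$ and $U^-$ be the two unipotent groups, $M$ the block diagonal subgroup, $P^+=MU$ and $P^-=MU^-$. The group $G$ acts diagonally on $X^k$. Entropies of the flow are per unit time. We use three facts.

\begin{itemize}
\item[(H)] Let $g=u(\zeta)m_Su^-(q)$ be close to $1$ and let $x'$ be bounded. Put $\beta_q(x')=x'/(1-\langle q,x'\rangle)$ and $x=S\beta_q(x')-\zeta$. A computation gives $u(x)g\in P^-u(x')$. So for every $y\in X$ the forward orbits of $u(x)gy$ and $u(x')y$ stay within $O(d(g,1))$ of each other.
\item[(L)] If a measure on $X^k$ is invariant and ergodic for the flow, or for one $a_T$, and has entropy $h$, then its leafwise measures along $U^k$ and $(U^-)^k$ have exact dimension $h$ \cite{LY,EL}.
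\item[(E)] There are $c_0,l>0$ such that $\int f(a_tu(x)y)\,d\mu(x)=\int_Xf+O(2^{-c_0t}\|f\|_{C^l})$, uniformly for $y$ in compact sets \cite[Theorem 1.2]{BHZ}. This includes Lebesgue measure on a cube.
\end{itemize}

Let $V_\kappa$ be the open set of lattices with no nonzero vector $(v,r)\in\RN\times\mathbb R$ satisfying $\max(\|v\|,|r|)^{N+1}\le\kappa$. The infimum of the left side along the flow is $|r|\,\|v\|^N$. This gives Dani's correspondence \cite{D}: $x\in\BA(\kappa)$ if and only if $a_tu(x)\Z^{N+1}$ eventually stays in a compact subset of $V_\kappa$. For open $V\subset X$, let $h(V)$ be the supremum of the entropies of ergodic flow invariant measures with compact support in $V$.

\begin{lemma}\label{DIMENT}
$\dim\BA(\kappa)=h(V_\kappa)$.
\end{lemma}
\begin{proof}
Let $Y\subset V_\kappa$ be compact and forward invariant. Nearby $2^{-t}$-separated points $x$ with $u(x)y\in Y$ have orbits which separate by a fixed amount before time $t$. The variational principle gives ``$\le$''.

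Conversely, let $z$ be typical for an ergodic measure of entropy $h$ with compact support $Y\subset V_\kappa$. By (L), $\{x':|x'|\le1,\ u(x')z\in Y\}$ has dimension at least $h$. By (E), lattices $a_tu(x)\Z^{N+1}$ come arbitrarily close to $z$. So by (H) a diffeomorphic copy of this set lies in $\BA(\kappa)$.
\end{proof}

Given $\Lambda_i$ and $\kappa_i$, write $\Lambda_i^{-1}(x)=L_ix+e_i$ and put
\begin{equation}\label{setup}
y_i=m_{L_i}^{-1}u(e_i)\Z^{N+1},\qquad V_i=m_{L_i}^{-1}V_{\kappa_i},\qquad \Theta=\sum_{i=1}^k\theta(\kappa_i).
\end{equation}
Then $x\in\Lambda_i(\BA(\kappa_i))$ if and only if $a_tu(x)y_i$ eventually stays in a compact subset of $V_i$. Moreover $h(V_i)=N-\theta(\kappa_i)$, and $V_i$ is the set $V_{\kappa_i|\det L_i|}$ for the norm $\|L_i\cdot\|$.

Two lattices are \textbf{commensurable} if a dilate of one is contained in the other. Commensurable pairs form the union of the closed $G$-invariant sets $\C_n=\{(y,y'):n^{1/(N+1)}y\subset y'\}$, $n\ge1$. The lattices $y_i,y_j$ are commensurable exactly when $\Lambda_i^{-1}\Lambda_j$ is rational.

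Let $\mathcal A$ be the set of linear similarities $A$ with ratio $|A|\in[2^{-\ell'},1]$.

\begin{lemma}\label{EXPAND}
There is an integer $T>\ell'$ such that, with $\W(A)=\W_{T+\log|A|}$,
\[
\sum_{\tau\in\W(A)}\mu_\tau\,|\Ad(a_Tu(Ab_\tau))v|^{-\alpha/4}\le\tfrac14|v|^{-\alpha/4}\qquad(A\in\mathcal A,\ 0\ne v\in\Lie G).
\]
\end{lemma}
\begin{proof}
Let $v=\left(\begin{smallmatrix}B&b\\q^T&e\end{smallmatrix}\right)$ have norm $1$. The upper right block of $\Ad(u(x))v$ is $b+ex-Bx-\langle q,x\rangle x$, which has coefficient norm $\asymp1$. By Lemma \ref{QUAD}, its value at $Ab_\tau$ exceeds $2^{-T/2}$ in norm, except for words of total weight $O(2^{-\alpha T/2})$. Now $a_T$ multiplies this block by $2^T$, and contracts no vector by more than $2^{-T}$. So the sum is $O(2^{-\alpha T/8}+2^{-\alpha T/4})$.
\end{proof}

Fix this $T$ and put $c=\min(\alpha/4,1/T)$. Note that $c\le1/4$.

\section{Stationary plays}

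\begin{defn}
A \textbf{play} is a stationary random sequence $(w_n,A_n,\tau_n)_{n\in\Z}$, with $w_n$ in a compact subset of $X^k$, $A_n\in\mathcal A$, $\tau_n\in\W(A_n)$, and
\begin{equation}\label{rec}
w_{n+1}=a_Tu(A_nb_{\tau_n})w_n,\qquad A_{n+1}=2^T\rho_{\tau_n}A_nO_{\tau_n}.
\end{equation}
Let $\mathcal P=\sigma(w_n,A_n,\tau_{n-1}:n\le0)$. Let $\mathsf e$ be the relative entropy of the law of $\tau_0$ given $\mathcal P$ with respect to $(\mu_\tau)_{\tau\in\W(A_0)}$. The \textbf{cost} of the play is $\eps=\mathbb E\,\mathsf e/T$. The play is \textbf{regular} if it is ergodic, $\eps<c$, and almost surely no two coordinates of $w_0$ are commensurable.
\end{defn}

Let $\xi_n$ be the image under $A_n$ of the point with address $\tau_n\tau_{n+1}\cdots$, and put $z_n=u(\xi_n)w_n$. Then $z_{n+1}=a_Tz_n$. We drop the index $0$, and write $h$ for the entropy of the law of $z$. The \textbf{position} of the play is $(a_{-\log|A|}w,A/|A|)\in X^k\times O(N)$.

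\begin{defn}
A compact set $Z\subset X^k\times O(N)$, with fibres $Z_O$, is \textbf{thin} if there are $\beta>0$ and arbitrarily large $m$ with the following property. For all $w$ and $O$, the elements $b$ of the unit ball of $(P^+)^k$ with $d(bw,Z_O)\le2^{-m}$ form a set of Haar measure at most $2^{-\beta m}$.
\end{defn}

\begin{theorem}\label{RIGID}
A regular play satisfies $h\ge kN-\eps$, and its position almost surely avoids any given thin set.
\end{theorem}

We fix a regular play until the end of Section 3.

Choose a Borel lift $g(z)\in G^k$, factor by factor, which is continuous at almost every point and takes values in a compact subset of $(UMU^-)^k$. Put $\tw=u(-\xi)g(z)$. This is one of boundedly many lifts of $w$. We give $\tw$ the coordinates $(\zeta,S,p)$ of its factors in $U^k$, $M^k$ and $(U^-)^k$, and put $\sy=(\zeta,S)$. The coordinate $p$ records the coset $(P^+)^kg(z)$. Let $x^+$ be the coset $(P^-)^kg(z)$, regarded as a point of a compact manifold embedded in Euclidean space.

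The coset $(U^-)^kg(z)$ is the \textbf{plaque} of $z$. Let $\lambda_z$ be the leafwise measure on $(U^-)^k\cong\mathbb R^{kN}$. Its support spans a subspace $W$, which is almost surely constant by ergodicity. The part of the support in any ball $B(0,r)$ already spans $W$. Indeed, the dimension of its span is monotone in $r$, and has the same law for $r$ and $2^Tr$.

\begin{lemma}\label{DIGITS}
Let $\omega=\tau_0\cdots\tau_{n-1}$ and $m=nT$. Then
\[
I(\omega;\tw\mid A)\le\eps m+O(1),\qquad H(\omega\mid\tw,A)\ge(\delta-\eps)m-O(1).
\]
The law of $\xi$ given $(\tw,A)$ vanishes on the zero set of every nonzero polynomial of degree at most $2$.
\end{lemma}
\begin{proof}
By \eqref{rec} and the chain rule, the mean relative entropy of the law of $\omega$ given $\mathcal P$ with respect to $(\mu_\omega)$ is $\eps m$. This gives both inequalities. By the ergodic theorem, $\mathbb P(\omega\mid\mathcal P)=\mu_\omega2^{(\eps+o(1))m}$ almost surely. As $\eps<\alpha$, Lemma \ref{QUAD} gives the last assertion conditionally on $\mathcal P$, and hence on $(w,A)$. Conditioning on one more finite valued variable preserves null sets.
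\end{proof}

Define $\gamma_n\in\Gamma^k$ by $a_Tg(z_n)=g(z_{n+1})\gamma_n$. The symbols $D_n=(\gamma_n,\tau_n)$ take finitely many values. Let $\G$ be generated by the plaque, $A$ and $(D_n)_{n\ge0}$. Note that $\xi$ is $\G$-measurable.

\begin{lemma}\label{PAST}
\begin{enumerate}
\item $H(x^{+[m]})\le hm+o(m)$, and the law of $p$ has upper local dimension at most $h$ almost everywhere.
\item $I(p^{[m]};\G)=o(m)$.
\item If $(z_i)_{i\in J}$ is a set of coordinates of $z$ with entropy $h_J$, then the projection of $W$ to these coordinates has dimension at least $h_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along two orbits with the same symbols, $g(z_n')g(z_n)^{-1}$ stays bounded and evolves by conjugation with $a_T$. So $\gamma_0,\dots,\gamma_{n-1}$ determine $x^+$, and $\gamma_{-n},\dots,\gamma_{-1}$ determine $p$, up to $O(2^{-nT})$. With the Shannon--McMillan--Breiman theorem this gives 1.

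Let $s_n$ consist of the plaque of $z_n$ and $A_n$. If two orbits have the same symbols from time $-j$ on, then $g(z_n')g(z_n)^{-1}\in(P^-)^k$ for $n\ge-j$, and its $M^k$ part does not depend on $n$. Hence $d(s_{-j},s'_{-j})\ll d(s_0,s_0')$ uniformly in $j$. Given a finite partition $\mathcal Q$ with null boundaries and $\eta>0$, there is therefore a finite partition $\mathcal Q'$ with $H(\mathcal Q(s_{-j})\mid D_{\ge-j},\mathcal Q'(s_0))\le\eta$ for all $j$. If $h_D$ is the entropy of $(D_n)$, the chain rule gives
\begin{align*}
nh_D-H(\mathcal Q')&\le H(D_{-n},\dots,D_{-1}\mid D_{\ge0},\mathcal Q'(s_0))\\
&\le n\big(H(D_{-1}\mid D_{\ge0},\mathcal Q(s_0))+\eta\big).
\end{align*}
Thus $H(D_{-1}\mid\G)=h_D$, and so $H(D_{-n},\dots,D_{-1}\mid\G)=nh_D$. This proves 2.

By (L) and 2, the $J$-coordinates of $p^{[m]}$ have entropy at least $h_Jm-o(m)$ given the plaque. They then lie in a Lipschitz image of a bounded part of the projection of $W$. This proves 3.
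\end{proof}

Let $\mathfrak v\subset\Lie(P^+)^k$ be spanned by the vectors $\Ad(u(x))q-q$, where $x\in\RN$ and $q\in W\subset\Lie(U^-)^k$. The next lemma says that at most scales the law of $\tw$ is spread out along $\mathfrak v$.

\begin{lemma}\label{SHEAR}
If $\mathfrak v\supset\Lie U^k$, then as $R\to\infty$
\[
\liminf_{m\to\infty}\frac1m\sum_{j\le m}H(\zeta^{[j]}\mid A,p^{[j]},S^{[j]},\zeta^{[j-R]})\ge(kN-o(1))R.
\]
If $\mathfrak v=\Lie(P^+)^k$, the same average of $H(\sy^{[j]}\mid A,p^{[j]},\sy^{[j-R]})$ is at least $(\dim\mathfrak v-o(1))R$.
\end{lemma}
\begin{proof}
For a large integer $L$ put
\[
\mathcal B=\sigma(A,p^{[j]},\sy^{[j-L]}),\qquad \cp=p^{[j+L]},\qquad E=\xi^{[L]}.
\]
Call a quantity \emph{negligible} if its expectation, averaged over $j\le m$, tends to $0$ when $m\to\infty$ and then $L\to\infty$. Write $\pi\approx\pi'$ if the bounded Lipschitz distance between two random measures is negligible, and $\pi+v$ for a translate of $\pi$. Let $\pi_\cp$ be the law of $2^j\sy$ given $(\mathcal B,\cp)$.

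\emph{Step 1: almost periods.} The point $\tw$ lies on the $\G$-measurable manifold $u(-\xi)(U^-)^kg(z)$. This is a graph $\sy=\Phi(p)$, with bounded derivatives near $\tw$. Its slope at $\tw$ is a smooth function of $(\tw,\xi)$. Let $J_E$ be the slope at a point of the cell specified by $\mathcal B$ and $E$. Let $\sy_*$ be the value of $\Phi$ at the center of $p^{[j]}$. Let $\bar\cp$ be $2^j$ times the vector from that center to the center of $\cp$. Then $2^j\sy-2^j\sy_*-J_E\bar\cp$ is negligible. Also $\sy^{[j-L]}=\sy_*^{[j-L]}$ outside an event of negligible probability.

By Lemma \ref{PAST}(2) and the chain rule, $I(\cp;\G\mid p^{[j]})$ is negligible. By Pinsker's inequality, up to a negligible error in total variation, $\cp$ is independent of $(\mathcal B,E,\sy_*)$ given $p^{[j]}$. So the law of $2^j\sy$ given $(\mathcal B,E,\cp)$ is $\approx\pi^*_E+J_E\bar\cp$, where $\pi_E^*$ is the law of $2^j\sy_*$ given $(\mathcal B,E)$.

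On the other hand, $I(E;\tw\mid\mathcal B)\to0$ as $j\to\infty$, by martingale convergence. So the same law is $\approx\pi_\cp$.

Now let $\cp,\cp',E,E'$ be drawn independently from their laws given $\mathcal B$. We obtain $\pi_\cp\approx\pi_{\cp'}+J_E(\bar\cp-\bar\cp')$, and the same with $E'$. Therefore
\begin{equation}\label{period}
\pi_\cp\approx\pi_\cp+(J_E-J_{E'})(\bar\cp'-\bar\cp).
\end{equation}

\emph{Step 2: the almost periods span.} By the near independence above, we may instead draw $\cp'$ from the law of $\cp$ given the plaque and $p^{[j]}$. It then comes from a point $u^-(2^{-j}q)g(z)$ with $q\in W$ bounded. Identify the tangent space at $\tw$ with $\Lie G^k$. Up to a negligible error, the translation in \eqref{period} is
\[
\big(\Ad u(-\xi')-\Ad u(-\xi'')\big)q,
\]
where $\xi',\xi''$ are independent samples of $\xi$ given $\mathcal B$. Their conditional law converges to the law of $\xi$ given $(\tw,A)$. The entries of $\Ad u(x)$ have degree at most $2$. So by Lemma \ref{DIGITS}, differences of samples of $\Ad u(-\xi)$ from the limit law span the same space as all the operators $\Ad u(x)-1$.

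Up to a bounded dilation, the law of $q$ is the normalized restriction of $\lambda_{z_{-\lfloor j/T\rfloor}}$ to a set of bounded diameter. With probability close to $1$, uniformly in $j$, this set contains a fixed small ball about $0$. This uses the random grid and the continuity of the lift. The law of $z_{-\lfloor j/T\rfloor}$ does not depend on $j$, and the leafwise measure spans $W$ in every ball about $0$.

Now fix $\eta>0$ and take sufficiently many independent samples of $(\cp',E,E')$. We find a constant $C_\eta$, independent of $j$ and $L$, such that outside an event of probability $\eta$ plus a negligible amount there is a basis $v_1,\dots,v_r$ of $\mathfrak v$ with $\pi_\cp\approx\pi_\cp+v_i$, whose coordinate map is $C_\eta$-bi-Lipschitz.

\emph{Step 3: entropy.} Fix $R$. Let $\chi$ be the uniform measure on the points $\sum n_iv_i$, with integers $0\le n_i<2^R$. Then $\pi_\cp\approx\pi_\cp*\chi$. Under any translate of $\chi$, the unit cell of $\sy$ has entropy $rR+O_\eta(1)$. The pair formed by the unit cell of $S$ and the cell of side $2^R$ of $\zeta$ has entropy at most $(r-kN)R+O_\eta(1)$. So the unit cell of $\zeta$ has conditional entropy at least $kNR-O_\eta(1)$ given this pair.

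By concavity, this bound holds for $\pi_\cp*\chi$. It then holds for $\pi_\cp$, because the two measures can be coupled within distance $1$ outside a negligible event. Removing conditioning only increases entropy. Hence the first average in the lemma is at least $(1-\eta)kNR-O_\eta(1)$. The second assertion follows in the same way.
\end{proof}

\begin{lemma}\label{SUM}
If $\mathfrak v\supset\Lie U^k$, then $h\ge kN-\eps$. If $\mathfrak v=\Lie(P^+)^k$, then the position almost surely avoids any given thin set.
\end{lemma}
\begin{proof}
We sum over $j\le m$ in a residue class modulo $R$ for which the bound of Lemma \ref{SHEAR} holds on average. Let $\omega$ be as in Lemma \ref{DIGITS}. Together with $A$, it determines $\xi$ up to $O(2^{-m})$. For fixed $(p,S,\xi)$, the map $\zeta\mapsto x^+$ is bi-Lipschitz. With $\mathcal D_j=(A,p^{[j]},S^{[j]},\zeta^{[j-R]})$ we get
\[
H(x^{+[j]}\mid x^{+[j-R]})\ge H(\zeta^{[j]}\mid\mathcal D_j)-I(\zeta^{[j]};\omega\mid\mathcal D_j)-O(1).
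\]
The information terms sum to at most $I(\tw;\omega\mid A)\le\eps m+O(1)$. Apply Lemma \ref{PAST}(1), and let $m\to\infty$ and then $R\to\infty$. This proves the first assertion.

For the second, since $\Phi$ is Lipschitz,
\[
H(p^{[j]}\mid\tw^{[j-R]},A)\ge H(p^{[j]}\mid p^{[j-R]},\G)-O(1).
\]
Add the second estimate of Lemma \ref{SHEAR}, sum over $j$, and use Lemma \ref{PAST}(2). This gives $H(\sy^{[m]}\mid p^{[m]},A)=m\dim\mathfrak v-o(m)$.

Let $Z$ be thin. For arbitrarily large $m$, given $(p^{[m]},A)$, only a proportion $O(2^{-\beta m})$ of the cells $\sy^{[m]}$ contain positions in $Z$. So the last entropy is at most $m\dim\mathfrak v-\beta m\,\mathbb P(Z)+O(1)$. Hence $\mathbb P(Z)=0$.
\end{proof}

\section{Closing lemma}

It remains to exclude one kind of degenerate subspace $W$.

\begin{lemma}\label{CLOSE}
Suppose $k\ge2$ and $h>(k-1)N-\frac14$. Then $W$ is not of the form $\{q:\sum c_iq_i=0\}$ with all $c_i\ne0$.
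\end{lemma}
\begin{proof}
Suppose it is, and put $D=\dim W=(k-1)N$. For $g\in G^k$, let $\mathcal V_g$ be the set of cosets $(P^+)^ku^-(q)g$ with $q\in W$. Define
\[
r(g)=P^-g_1\quad(k\ge3),\qquad r(g)=\pm g_1^{-1}\Delta g_2\quad(k=2),
\]
where $\Delta=\operatorname{diag}(-\frac{c_1}{c_2}I,1)$. In both cases $r(u^-(q)g)=r(g)$ for $q\in W$. So $r$ is almost surely a function of the plaque.

\emph{Step 1: $\mathcal V_g$ determines $r(g)$.} A coset of $P^+$ is given by the last row of a matrix, up to a scalar. For two lifts $g,g'$, write the row $(q_i^T,1)g_i{g'_i}^{-1}$ as $(n_i(q_i),d_i(q_i))\in\RN\times\mathbb R$. Put
\[
f(q)=\sum_ic_i\,n_i(q_i)\prod_{j\ne i}d_j(q_j)\qquad(q\in W).
\]
If $q$ is bounded and its point on $\mathcal V_g$ is within $\varrho$ of $\mathcal V_{g'}$, then $|f(q)|\ll\varrho$.

If $f\equiv0$, the projective maps $\psi_i=n_i/d_i$ satisfy $\sum c_i\psi_i(q_i)=0$ on $W$. For $k=2$ this says $r(g)=r(g')$. For $k\ge3$, differentiation gives $D\psi_1(q_1)=D\psi_2(q_2)$ with $q_1,q_2$ unrelated. So $\psi_1$ is affine, which again says $r(g)=r(g')$. By the \L ojasiewicz inequality, $f$ has coefficient norm $\gg d(r(g),r(g'))^{C_1}$ for some $C_1$.

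\emph{Step 2: $r$ takes few values.} Let $\eta>0$ be small. By (L) and Lemma \ref{PAST}(1), there is a set $\Omega$ of probability at least $3/4$ on which the following holds uniformly. The ball $B(p,\varrho)$ has measure $\ll\varrho^{h-\eta}$ given the plaque, and has measure $\gg\varrho^{h+\eta}$ for the law of $p$. Call a plaque \emph{rich} if it gives $\Omega$ mass at least $1/2$. Rich plaques have positive probability.

Put $\varrho=2^{-m/(2k)}$ with $m$ large. Take $n\le\varrho^{-1/4}$ rich plaques whose values of $r$ are $2^{-m/(2C_1)}$-separated. For two of them, the bounded $q$ with $|f(q)|\ll2^{-m}$ lie in a polynomial sublevel set of volume $O(\varrho)$, by the Remez inequality. A grid cube of side $\varrho$ which meets that set is either contained in it or meets a hypersurface of bounded degree. So the set is covered by $O(\varrho^{1-D})$ cubes \cite{Wo}. Its part in $\Omega$ has plaque measure $O(\varrho^{h-\eta+1-D})=O(\varrho^{1/2})$.

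Each of the $n$ plaques therefore has mass at least $1/4$ in $\Omega$ at distance more than $2\cdot2^{-m}$ from the other varieties. The $2^{-m}$-neighborhoods of these $n$ sets are disjoint, and each has measure $\gg2^{-2\eta m}$ for the law of $p$. Hence $n\ll2^{2\eta m}$. For small $\eta$ this is much less than $\varrho^{-1/4}$, so it bounds every such separated family. We conclude:
\begin{quote}
For every $\eta>0$ there is a set $\Omega_\eta$ of positive probability on which the values of $r$ have upper box dimension less than $\eta$.
\end{quote}

By Lemma \ref{DIGITS}, $H(x_1^{+[m]}\mid\tw,A)\ge(\delta-\eps)m-O(1)$. So $z_1$ has positive entropy. By (L), the law of $x_1^+$ vanishes on sets of smaller dimension than this entropy. This is a contradiction if $k\ge3$.

\emph{Step 3: for $k=2$, $r$ is a multiple of an integer matrix.} Below, $C$ depends only on $N$. Take $B$ large in terms of $C$, and $\eta$ small in terms of $B$. Fix a typical plaque, with value $r$. For $s\in T\mathbb N$ write $g(a_{-s}z)=a_{-s}g(z)(\gamma,\gamma')$ with $\gamma,\gamma'\in\Gamma$. The value of $r$ at $a_{-s}z$ is then $\pm\gamma^{-1}r\gamma'$.

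Apply the ergodic theorem, (L) and Egorov's theorem. For every large $n$, there is $s\in[n,2n]$ such that the points of the plaque with $a_{-s}z\in\Omega_\eta$ give at least $2^{(h-\eta)s}$ distinct matrices $\gamma'$. Here we use that $\gamma'$ determines the point of the plaque up to $O(2^{-s})$. By the pigeonhole principle, there are a matrix $r'$ and a set $\Xi$ of such pairs, with at least $2^{(N-1/3)s}$ distinct $\gamma'$, such that
\[
\gamma^{-1}r\gamma'=r'+O(2^{-Bn})\qquad((\gamma,\gamma')\in\Xi).
\]

Consider the linear equations $F\gamma'=\gamma F'$, for $(\gamma,\gamma')\in\Xi$, in the unknown matrices $F,F'$. Their coefficients are integers of size $O(2^{2n})$. By Cramer's rule, the solution space has an integer basis of size at most $2^{Cn}$, and lies within $2^{(C-B)n}$ of $(r,r')$. In particular it contains a pair with $F$ invertible.

Suppose its dimension exceeds $1$. Then it contains a complex pair with $F$ singular and nonzero, and $\gamma'\ker F'=\ker F$ throughout $\Xi$. So there are a unit vector $e$ and a unit covector $e'$ with $e'{\gamma'}^{-1}e=0$ throughout $\Xi$. Now ${\gamma'}^{-1}$ is proportional to $v\otimes v'+O(2^{-s})$, where $v$ is the last column of $g_2(a_{-s}z)^{-1}$ and $v'$ is the last row of $g_2(z)$. Hence $v$ or $v'$ lies within $O(2^{-s/2})$ of a fixed real hyperplane. The direction of either one, known up to $2^{-s}$, leaves $O(1)$ choices for $\gamma'$, since $\Gamma$ is discrete. This allows only $O(2^{(N-1/2)s})$ matrices $\gamma'$, a contradiction.

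So for every large $n$, the direction of $r$ is within $O(2^{(C-B)n})$ of that of an integer matrix of size at most $2^{Cn}$. For $B>4C$, the matrices obtained for consecutive $n$ must be proportional. Hence $r$ is proportional to them.

\emph{Step 4.} It follows that $r=\pm\tw_1^{-1}u(-\xi)\Delta u(\xi)\tw_2$ takes countably many values. If $\Delta\ne I$, the map $\xi\mapsto u(-\xi)\Delta u(\xi)$ is injective, whereas $\xi$ has no atoms given $\tw$. So $\Delta=I$. Then $w_1$ and $w_2$ are commensurable, contrary to regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RIGID}]
We use induction on $k$. Omitting a coordinate gives a regular play of cost at most $\eps$. So any $k-1$ coordinates have entropy greater than $(k-1)N-\frac14$, and by Lemma \ref{PAST}(3) the space $W$ projects onto them. In particular, $W$ has codimension at most $N$.

The part of $\Ad(u(x))q-q$ which is quadratic in $x$ is $-(\langle q_i,x\rangle x)_i\in\Lie U^k$, and it belongs to $\mathfrak v$. Suppose these vectors do not span $\Lie U^k$. Then there are $f_1,\dots,f_k\in\RN$, not all zero, such that $W$ is in the kernel of the map sending $q$ to the quadratic form $\sum_i\langle q_i,x\rangle\langle f_i,x\rangle$. If two of the $f_i$ were linearly independent, this map would have rank at least $2N-1>N$. So $f_i=c_if$, and $W=\{\sum c_iq_i=0\}$. All $c_i$ are nonzero, because $W$ projects onto any $k-1$ coordinates.

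For $k\ge2$ this contradicts Lemma \ref{CLOSE}. For $k=1$ it gives $W=0$, whereas $h\ge\delta-\eps>0$ by Lemmas \ref{DIGITS} and \ref{PAST}(1).

Thus $\mathfrak v\supset\Lie U^k$, and $h\ge kN-\eps$ by Lemma \ref{SUM}. Hence $W=\mathbb R^{kN}$. The parts of $\Ad(u(x))q-q$ which are linear in $x$ now span $\Lie M^k$. So $\mathfrak v=\Lie(P^+)^k$, and Lemma \ref{SUM} completes the proof.
\end{proof}

\section{The cost of staying in a compact set}

Let $y=(y_i)$, $V_i$ and $\Theta$ be given by \eqref{setup}, for independent maps. For an address $x$, let $\omega(t)$ be its prefix in $\W_t$. Put
\[
w(t)=a_tu(b_{\omega(t)})y,\qquad A(t)=2^t\rho_{\omega(t)}O_{\omega(t)},\qquad \omega(t+T)=\omega(t)\tau(t).
\]

\begin{pro}\label{COST}
Let $Y_i\subset V_i$ be compact and let $t_0\ge0$. Let $\nu_j$ be probability measures carried by the addresses with $a_tu(x)y_i\in Y_i$ for all $i$ and all $t\ge t_0$. Suppose that $n_j\to\infty$ and
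\[
\frac1{n_j}\sum_{\omega\in\W_{n_j}}\nu_j(\omega)\log\frac{\nu_j(\omega)}{\mu_\omega}\longrightarrow e .
\]
Choose $x$ according to $\nu_j$, and $t$ uniformly in $[0,n_j-T]$. Along a subsequence, $(w,A,\tau)(t+nT)$ converges in law to a play. If $\lambda$ is the mass of its ergodic components which are not regular, then
\[
e\ge(1-\lambda)\Theta+\lambda c .
\]
\end{pro}
\begin{proof}
A limit exists by compactness. It is stationary and satisfies \eqref{rec}. The variable $\log|A(t)|$ has uniformly bounded density. So the finitely many values of $|A|$ at which $\W(A)$ changes have limit probability zero, and the limit is a play.

Invariant events belong to $\mathcal P$, so $\mathsf e$ is unchanged on passing to ergodic components. A regular component satisfies $kN-\eps\le h\le\sum h(V_i)$, by Theorem \ref{RIGID}. Its cost is therefore at least $\Theta$. Let $\C\subset X^k$ be the set where some two coordinates are commensurable. The remaining components outside $\C$ cost at least $c$. It thus suffices to prove
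\begin{equation}\label{goal}
Te\ge\mathbb E(\mathsf e\,1_{w\notin\C})+\mathbb P(w\in\C).
\end{equation}

Let $\mathsf e(t)$ be the relative entropy of the $\nu_j$-law of $\tau(t)$ given $\omega(t)$, with respect to $(\mu_\tau)$. It is bounded. The chain rule gives $\limsup\mathbb E_j\mathsf e(t)\le Te$, where $\mathbb E_j$ denotes expectation before the limit.

Fix $\eta>0$. Choose a finite union $\C'$ of sets $\{(w_i,w_{i'})\in\C_n\}$ with $\mathbb P(\C\setminus\C')<\eta$. Choose an open neighborhood $\mathcal U$ of $\C'$ with null boundary and $\mathbb P(\mathcal U\setminus\C')<\eta$. Approximate $\mathcal P$ by finite partitions with null boundaries. By convexity of relative entropy,
\begin{equation}\label{outside}
\liminf\mathbb E_j(\mathsf e(t)1_{w(t)\notin\mathcal U})\ge\mathbb E(\mathsf e\,1_{w\notin\C})-O(\eta).
\end{equation}

For a large constant $B$ put $F(w)=B+\sum|v|^{-\alpha/4}$. The sum runs over the triples $(i,i',n)$ defining $\C'$, and over $v\in\Lie G$ with $|v|<1$ and $(\exp(v)w_i,w_{i'})\in\C_n$. On compact sets it has boundedly many terms. By independence of the maps, $F(w(t))$ is finite, and it is bounded for $t\le T$. Put
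\[
\psi(t)=\log F(w(t))-\log\sum_{\tau\in\W(A(t))}\mu_\tau F\big(a_Tu(A(t)b_\tau)w(t)\big).
\]
The diagonal action transforms $v$ by $\Ad$. By Lemma \ref{EXPAND}, the last sum is at most $B+\frac14(F(w(t))-B)+O(1)$. So for large $B$ we have $\psi\ge-\eta$ everywhere, and $\psi\ge1$ in a neighborhood of $\C'$. Moreover, when $w(t)\notin\mathcal U$, both $\psi(t)$ and
\[
\partial(t)=\log F(w(t+T))-\log F(w(t))
\]
are at most $\eta$ in absolute value.

Jensen's inequality gives $\mathsf e(t)\ge\mathbb E_j(\partial(t)\mid t,\omega(t))+\psi(t)$. Telescoping gives $\mathbb E_j\partial(t)\ge-o(1)$. Hence
\[
\liminf\mathbb E_j(\mathsf e(t)1_{w(t)\in\mathcal U})\ge\mathbb P(w\in\C)-O(\eta).
\]
Adding \eqref{outside} proves \eqref{goal}.
\end{proof}

\section{Nearly optimal moves}

We begin with a single lattice. Relative to a compact set $\Omega\subset X$, write $y\lto y'$ if for every $\eta>0$ there is an orbit segment in $\Omega^{(\eta)}$ from $B(y,\eta)$ to $B(y',\eta)$. This relation is closed. It is also transitive. Indeed, suppose one segment ends at $z$ and another starts at $z'=u^-mu\,z$, with all three factors small. Then the orbit of $uz$ follows the first segment in the past and the second in the future.

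\begin{lemma}\label{CONNECT}
There is $y_*\in X$ such that for every compact $Q\subset X$ there is a compact $\Omega$ with the following property. For each $y\in Q$ there are $|x|\le\frac12$ and $|q|\le1$ such that the forward orbit of $u(x)y$ lies in $\Omega$, and $u(x)y\lto y_*\lto u^-(q)y$.
\end{lemma}
\begin{proof}
By Lemma \ref{DIMENT} and \eqref{simmons}, there is a compactly supported ergodic measure with entropy as close to $N$ as we wish. Let $Y$ be its support. We claim that for every $v\in\Lie G$ there are $z_i\in Y$, $v_i\to v$ and $s_i\downarrow0$ with $\exp(s_iv_i)z_i\in Y$.

If not, $Y$ is locally contained in Lipschitz hypersurfaces, so $Y^{(r)}$ has measure $O(r)$. Apply (E) to Lebesgue measure at time $B\log(1/r)$, where $B$ depends only on $N$. For each $z\in Y$, the set of $x$ in a unit cube with $u(x)z\in Y$ then meets only a proportion $O(r)$ of the subcubes of side $r^{B+1}$. Iterating, and letting $r\to0$, shows that this set has dimension at most $N-1/(B+1)$. This contradicts (L), and proves the claim.

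Now let $v\in\Lie M$ with $|v|\le1$. Write $\exp(s_iv_i)=u_i^-m_iu_i$, so that $m_i=\exp(s_i(v+o(1)))$. The orbit of $u_iz_i$ stays near $Y$. It tends to $Y$ in the past and to $m_i^{-1}Y$ in the future. Since $Y$ has dense forward orbits and $M$ commutes with the flow, we get $m_i^nY\lto m_i^{n-1}Y$ for $|n|\le1/s_i$. This means that every point of the first set is related to every point of the second, relative to a fixed compact set. By transitivity and closedness,
\[
\exp(v)Y\lto Y\lto\exp(-v)Y .
\]

Take $y_*\in Y$. By (E), for $y\in Q$ some $a_su(x)y$, with $s$ bounded and $|x|<\frac14$, is very close to $Y$. After a small change of $x$, it has the form $u^-mz$ with $z\in Y$ and $u^-,m$ small. Its forward orbit tends to $mY$, so $u(x)y\lto y_*$. The other relation follows by reversing time, which exchanges $U$ and $U^-$.
\end{proof}

Put $R_1=4R_0+12$.

\begin{lemma}\label{ACCESS}
There is a compact $Q_2\subset X$ such that for every compact $Q'$ the following holds for all small $\kappa>0$. If $0<h'<h(V_\kappa)$, there are $C$ and a compact $V'\subset V_\kappa$ such that, for all $y\in Q'$ and all large $n$, some probability measure $\nu$ on $B(0,1)$ satisfies:
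\begin{enumerate}
\item $\nu(B(x,r))\le Cr^{h'}$ for all $x$ and $r$;
\item if $d(x,\operatorname{supp}\nu)\le R_12^{-n}$, then $a_tu(x)y\in V'$ for $0\le t\le n$, and $a_nu(x)y\in Q_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an ergodic measure with compact support $Y\subset V_\kappa$ and entropy $h>h'$. For small $\kappa$ we may assume that $h$ is close to $N$. By the bound for entropy in the cusp \cite{KKLM}, there is a fixed compact $Q_1$ which has measure greater than $1/2$ whenever $h$ is close enough to $N$.

Put $R_2=2R_1+3$. Call $z\in Y\cap Q_1$ \emph{free} if $a_{-s}u(x)z$ and $a_su^-(x)z$ lie in $V_\kappa$ for all $s\ge0$ and $|x|\le R_2$. We show that free points have positive measure.

Suppose $a_{-s}u(x)z\notin V_\kappa$. As $\kappa$ is small, $s$ is large. The lattice vector responsible excludes a whole norm ball of values of $x$, of radius at least $2^s$. So $\{x:u(x)z\in Y\}$ misses a unit ball inside $B(0,R_3)$, where $R_3$ depends only on $R_2$ and the norm. The same holds for $U^-$, where the excluded set is a slab of width $\gg2^s$.

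A set which has such holes at a proportion at least $1/5$ of the scales around each of its points has dimension at most $N-\eps_0$, with $\eps_0=\eps_0(N,R_3)>0$ \cite{KR}. By (L) and the ergodic theorem, each of the two failures has probability less than $1/5$ once $h>N-\eps_0$. So free points have positive measure. Choose a set $\mathcal E$ of them, of positive measure, for which the half orbits in the definition lie in one compact subset of $V_\kappa$.

Fix $h''\in(h',h)$ and $\eta>0$ with $(1-\eta)h''>h'$. Let $z_0\in Y$ be typical. Restricting its leafwise measure gives a probability measure $\nu_0$, carried by an arbitrarily small ball about $0$, with $\nu_0(B(x,r))\ll r^{h''}$. By Egorov's theorem we can arrange that, for all large $n$, almost every $x$ has a time $s(x)\in[(1-\eta)n,n]$ with $a_{s(x)}u(x)z_0\in\mathcal E$.

Let $\Omega_1$ be given by Lemma \ref{CONNECT} for $Q_1$. Move each $x$ by at most $2^{-s(x)-1}$ so that its orbit lies in $\Omega_1$ from time $s(x)$ on. Then convolve with the uniform measure on $B(0,2^{-n})$. The new measure satisfies 1, by the choice of $\eta$. Consider a point within $2R_12^{-n}$ of its support. Up to time $s(x)$, its orbit stays in a fixed compact subset of $V_\kappa$, by freeness. From then until time $n$, it stays in $u(B(0,R_2))\Omega_1$. Let $Q_2$ be the $1$-neighborhood of the latter set.

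This proves the assertion for $y=z_0$. By (H), it holds for all $y$ in a neighborhood of $z_0$.

Finally let $y\in Q'$, and let $z$ be a free point whose forward orbit accumulates at every point of $Y$. Lemma \ref{CONNECT}, applied to $Q'\cup Q_1$, gives
\[
u(x)y\lto y_*\lto u^-(q)z\lto z_0
\]
relative to a compact subset of $V_\kappa$, if $\kappa$ is small. By (H), there is $|x_0|<3/4$ such that the orbit of $u(x_0)y$ reaches the neighborhood of $z_0$ at some time $s$, while staying as close as we wish to that compact set. By compactness of $Q'$, $s$ is bounded. Take the measure for the lattice reached and for time $n-s$, and push it forward by $x\mapsto x_0+2^{-s}x$. Since that measure lives in a very small ball, the orbits stay in a compact subset of $V_\kappa$ during $[0,s]$ as well.
\end{proof}

We return to \eqref{setup} and fix the constants. Let $Q_2$ serve for all $k$ norms $\|L_i\cdot\|$. A word $\tau$ \emph{leads} from the position $(w,O)$ to $(a_{t_\tau}u(Ob_\tau)w,OO_\tau)$. By (E), we can choose a compact $Q$, whose interior contains every $y_i$ and $a_{[0,\ell']}Q_2^{(1)}$, and then $T_0\ge2\ell$, such that:
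\begin{itemize}
\item[($*$)] from every position with $w\in(Q^{(1)})^k$, the words $\tau\in\W_{T_0}$ leading into $(\operatorname{int}Q)^k\times O(N)$ have total weight $\sum\mu_\tau\ge2^{-c\ell/4}$.
\end{itemize}
Indeed, $a_tu(Ox)=m_Oa_tu(x)m_O^{-1}$. So it suffices for $Q$ to contain a large bounded neighborhood of an $O(N)$-invariant compact set of measure close to $1$.

Let $Q'$ be a compact set containing $a_tu(x)Q^{(1)}$ for $0\le t\le T_0+\ell'$ and $|x|\le R_0$. Choose $\kappa_0$ so that, whenever all $\kappa_i<\kappa_0$:
\begin{itemize}
\item $\Theta<c/4$;
\item $u(B(0,2))Q'^{(2)}\subset V_i$ for each $i$;
\item Lemma \ref{ACCESS} applies to $Q'^{(1)}$ and each $V_i$.
\end{itemize}
Fix such $\kappa_i$, and $0<\eta<c/8$. Put $h_i=h(V_i)-\eta/k$. Let $V_i'$ be open, with compact closure in $V_i$, and containing both $u(B(0,2))Q'^{(2)}$ and the set $V'$ of Lemma \ref{ACCESS} for $h'=h_i$.

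\begin{defn}
A nonempty word $\tau$ is \textbf{legal} at $(w,O)$ if it leads into $(\operatorname{int}Q)^k\times O(N)$, and $a_tu(Ox)w_i\in V_i'$ for all $i$, all $x\in B_\tau$ and $0\le t\le t_\tau$. A \textbf{run} is a finite prefix-free set of legal words with $\sum\rho_\tau^{\delta-\Theta-2\eta}>1$.
\end{defn}

Legality is an open condition, and the words in ($*$) are legal.

\begin{pro}\label{THIN}
The compact set $Z$ of positions in $Q^k\times O(N)$ which admit no run is thin.
\end{pro}
\begin{proof}
Cover a neighborhood of $Q^k$ by finitely many patches
\[
w_i=u(\zeta_i)m_{S_i}u^-(q_i)w_i^0 .
\]
Take them so small that the errors in (H) are less than $1/2$, and less than half the distance from $V'$ to the complement of $V_i'$. Fix a patch, $q$ and $O$. Let $L$ be a large integer and put $n=\lceil L/\eta\rceil$. Implied constants do not depend on $L$, $q$ or $O$.

For each $i$, take a maximal $2^{-L}$-separated set of points $x'\in B(0,2R_0+1)$ such that $a_tu(x')w_i^0\in Q'^{(1)}$ for $0\le t\le L$. For each such $x'$, take the measure of Lemma \ref{ACCESS} for the lattice $a_Lu(x')w_i^0$ and time $n-L$. Rescale it to $B(x',2^{-L})$ and give it mass $2^{-NL}$. The sum $\nu_i$ of these measures satisfies $\nu_i(B(x,r))\ll r^{h_i}$.

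Put $\sigma=\alpha/8$. Since $\delta+\sum h_i>kN+2\sigma$, the measure $\mathfrak n=O_*\mu\times\prod_i(\beta_{q_i})_*\nu_i$ has bounded $(kN+2\sigma)$-energy. Consider the projections
\[
\Pi_S(x,x_1,\dots,x_k)=(S_ix_i-x)_{i\le k}.
\]
As $S$ varies, their kernels smoothly parametrize an open subset of the Grassmannian of $N$-planes. The Sobolev form of the Marstrand--Mattila projection theorem \cite{Ma} bounds $\int\|(\Pi_S)_*\mathfrak n\|_{H^\sigma}^2\,dS$ by a multiple of that energy.

Let $\psi$ be a smooth probability density on $(\RN)^k$, positive on $B(0,4)^k$ and supported in $B(0,5)^k$. Let $f_m(\zeta,S)$ be the value at $\zeta$ of the convolution of $(\Pi_S)_*\mathfrak n$ with $2^{kNm}\psi(2^m\cdot)$. Then
\[
\iint|f_{m+1}-f_m|^2\,d\zeta\,dS\ll2^{-2\sigma m}.
\]
By Chebyshev's inequality, outside a set of $(\zeta,S)$ of measure $O(2^{-\sigma L})$,
\begin{equation}\label{cheb}
|f_n-f_L|\ll2^{-\sigma L/2}.
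\end{equation}

On the other hand, $f_L\gg2^{-\sigma L/4}$ at \emph{every} point of the patch. To see this, iterate ($*$). The points $x$ with $a_tu(Ox)w_i\in Q'$ for all $i$ and $0\le t\le L$ have $\mu$-measure $\gg2^{-\sigma L/4}$. For each such $x$, (H) shows that the points $x'$ with $|S_i\beta_{q_i}(x')-Ox-\zeta_i|\le4\cdot2^{-L}$ have $\nu_i$-measure at least $2^{-NL}$.

So \eqref{cheb} implies $f_n\gg2^{-\sigma L/4}$. Let $E$ be the set of $x$ such that, for all $i$, $Ox+\zeta_i$ is within $5\cdot2^{-n}$ of $S_i\beta_{q_i}(\operatorname{supp}\nu_i)$. The bounds on $\nu_i$ give $f_n\ll2^{(\Theta+\eta)n}\mu(E)$. Hence the words $\tau\in\W_n$ whose cylinders meet $E$ satisfy
\[
\sum\rho_\tau^{\delta-\Theta-2\eta}\gg2^{\eta n-\sigma L/4},
\]
and the sum exceeds $1$ for large $L$. By (H) and Lemma \ref{ACCESS}(2), these words are legal at $(w,O)$. They remain legal if $w$ is moved by $2^{-2n}$.

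So, for each $q$, the $2^{-2n}$-neighborhood of $Z_O$ meets the patch in a set of $(\zeta,S)$ of measure $O(2^{-\sigma L})$. As $n\ll L$, the set $Z$ is thin.
\end{proof}

\section{Application to Hutchinson's construction}

We recall the hyperplane absolute game \cite{BFKRW}, with parameter $0<\beta<1/3$. After player $B$ chooses a ball of radius $r$, player $A$ deletes a neighborhood of a hyperplane, of width at most $\beta r$. Player $B$ then chooses a ball of radius at least $\beta r$ in what remains. A set $\mathcal S$ is HAW if for every $\beta$ player $A$ can force the intersection of the balls to meet $\mathcal S$.

\begin{theorem}\label{MAIN}
Let $\Lambda_1,\dots,\Lambda_k$ be independent, and let $\kappa_1,\dots,\kappa_k>0$. Put $E=K\cap\bigcap_i\Lambda_i(\BA(\kappa_i))$ and $\Theta=\sum_i\theta(\kappa_i)$.
\begin{enumerate}
\item[(a)] $\dim E\le\dim K-\min(c,\Theta)$.
\item[(b)] If all $\kappa_i<\kappa_0$, then $\dim(E\cap\mathcal S)=\dim K-\Theta$ for every HAW set $\mathcal S$.
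\end{enumerate}
\end{theorem}
\begin{proof}
(a) The set $E$ is a countable union of sets
\[
E'=\{x\in K:a_tu(x)y_i\in Y_i\text{ for all }i\text{ and }t\ge t_0\},
\]
with $Y_i\subset V_i$ compact. Let $s_n$ be the total weight of the words of $\W_n$ whose cylinders meet $E'$. For each such word $\omega$, put mass $\mu_\omega/s_n$ on one address in $E'$ extending it. The relative entropy of this measure is $-\log s_n$. Proposition \ref{COST} gives $\liminf(-\frac1n\log s_n)\ge\min(c,\Theta)$. So $E'$ has upper box dimension at most $\delta-\min(c,\Theta)$.

(b) As $\Theta<c$, only the lower bound remains. Keep the notation of Section 5. Enumerate the finite sets of words. Let $Z_j$ consist of the positions in $Q^k\times O(N)$ at which none of the first $j$ sets is a run. The compact sets $Z_j$ decrease to $Z$.

For each $j$ we build a random address, starting from the position $(y,I)$. There are two kinds of move.
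\begin{itemize}
\item Outside $Z_j$, take the first available run, and choose a word $\tau$ from it with probability proportional to $\rho_\tau^{\delta-\Theta-2\eta}$. This probability is at most $\mu_\tau2^{(\Theta+2\eta)t_\tau}$.
\item In $Z_j$, \emph{wait}: choose a word from ($*$) with probability proportional to $\mu_\tau$. This probability is at most $\mu_\tau2^{c\ell/4}$.
\end{itemize}
Both bounds are at most $\mu_\tau2^{ct_\tau/2}$.

Group the moves into rounds of $J$ moves. Player $B$ plays the ball $B_\omega$ of the current word at the start of each round. The ratios of consecutive radii lie between some $\beta>0$ and $2^{-J\ell}$. Let player $A$ follow a winning strategy for $\mathcal S$ and this $\beta$. By Lemma \ref{QUAD}, the next ball meets the deleted set with probability $O_j(2^{(c/2-\alpha)J\ell})$. Choose $J\ge1/(\eta\ell)$ so that this is at most $1/2$, and condition each round on avoiding the deleted set.

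The resulting measure $\mathfrak m_j$ is carried by $E\cap\mathcal S$. Let $\mathsf t_n(x)$ be the length of the set of $t\in[0,n]$ for which the position after $\omega(t)$ lies in $Z_j$. Each nonempty prefix is equal to $\omega(t)$ for a time at least $\ell$. So there are at most $\mathsf t_n/\ell+O(1)$ waits up to time $n$. Therefore, almost surely,
\begin{equation}\label{mass}
\mathfrak m_j(\omega(n))\ll_j\mu_{\omega(n)}\,2^{(\Theta+3\eta)n+c\,\mathsf t_n/4}.
\end{equation}

We claim that for some $j$ we have $\mathfrak m_j\{\mathsf t_n>7\eta n/c\}\le n^{-2}$ for all large integers $n$. If not, choose $n_j$ violating this and growing very fast. Let $\nu_j$ be $\mathfrak m_j$ conditioned on the event $\mathsf t_{n_j}>7\eta n_j/c$. Pass to a subsequence along which $\int\mathsf t_{n_j}/n_j\,d\nu_j\to\lambda_0\ge7\eta/c$, and apply Proposition \ref{COST} with $Y_i=\overline{V_i'}$.

By \eqref{mass}, $e\le\Theta+3\eta+c\lambda_0/4$. The position of the limit play lies in each $Z_j$, and hence in $Z$, with probability at least $\lambda_0$. By Theorem \ref{RIGID} and Proposition \ref{THIN}, regular components avoid $Z$. Thus $\lambda\ge\lambda_0$, and
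\[
e\ge\Theta+(c-\Theta)\lambda_0\ge\Theta+\tfrac34c\lambda_0 .
\]
So $\lambda_0\le6\eta/c$, a contradiction. This proves the claim.

For this $j$, the Borel--Cantelli lemma and \eqref{mass} show that almost surely $\mathfrak m_j(\omega(n))\le2^{-(\delta-\Theta-5\eta)n}$ for all large $n$. The mass distribution principle gives $\dim(E\cap\mathcal S)\ge\delta-\Theta-5\eta$. Since $\kappa_0$ does not depend on $\eta$, we may let $\eta\to0$.
\end{proof}

\begin{cor}\label{CONVERSE}
Let $\mathcal F$ be a Borel family of affine maps. Then $K\cap\bigcap_{\Lambda\in\mathcal F}\Lambda(\BA)$ has dimension $\dim K$ if $\mathcal F$ is countable, and at most $\dim K-c$ otherwise.
\end{cor}
\begin{proof}
The countable case is Fishman's theorem. An uncountable Borel family contains a Cantor set $\mathcal T$. The set $\BA$ is the union of the closed sets
\[
F_n=\{x:q\|qx-p\|^N\ge2/n\text{ for all }p\in\Z^N,\ q\ge1\}\subset\BA(1/n).
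\]
Let $x$ lie in the intersection. By Baire's theorem, there are $n$ and a nonempty basic open subset $\mathcal T'$ of $\mathcal T$ such that $\Lambda^{-1}x\in F_n$ for all $\Lambda\in\mathcal T'$. There are only countably many pairs $(n,\mathcal T')$. Each $\mathcal T'$ is uncountable, so it contains $k$ independent maps for every $k$. By \eqref{simmons}, $\theta(1/n)>0$. Apply Theorem \ref{MAIN}(a) with $k\theta(1/n)\ge c$.
\end{proof}

\begin{remark}
For translations the corollary reads as follows: if $E\subset K$ and $E+\mathcal T\subset\BA$ for an uncountable Borel set $\mathcal T\subset\RN$, then $\dim E\le\dim K-c$. This holds however small the dimension of $\mathcal T$ may be.
\end{remark}

\end{document}
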